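# Amalgams and HNN extensions of metric and topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slutsky proved that bi-invariant metrics on $G_1$ and $G_2$ which agree on a common closed subgroup $A$ extend to $G_1*_AG_2$. We characterize the metrics on $G_1\cup G_2$, with both factors closed, that have such an extension. We also find the exact condition for extending a bi-invariant metric to an HNN extension. We then drop the assumption that the metrics agree: any two metrizable SIN groups have a metrizable free amalgam over any common closed subgroup, and any two Polish groups amalgamate freely over any common compact subgroup. Polish groups need not amalgamate over a discrete cyclic subgroup. Both numbered questions in Slutsky's paper are answered.

## 1. Introduction

A topological group is *SIN* if it has a base of conjugation-invariant neighbourhoods of $1$. A metrizable group is SIN exactly when it has a compatible bi-invariant metric.

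### Known results

Let $d_1,d_2$ be bi-invariant metrics on $G_1,G_2$ that agree on the closed subgroup $A=G_1\cap G_2$. Slutsky [S1, Theorem 5.10] proved that one particular metric on $G_1\cup G_2$, given across the factors by
$$d(g_1,g_2)=\inf_{a\in A}\big(d_1(g_1,a)+d_2(a,g_2)\big),\tag{1}$$
extends to a bi-invariant metric on $G_1*_AG_2$.

For an isometric isomorphism $\varphi:A\to B$ between closed subgroups of a group with a bi-invariant metric $d$, he extended $d$ to the HNN extension with $d(t,1)=K$, provided $\operatorname{diam}A\le K$ [S1, Theorem 9.1]. He asked two questions:

- Do two metrizable SIN groups always have compatible bi-invariant metrics that agree on a given common closed subgroup? [S1, Question 7.1]
- Does $\sup_a d(a,\varphi(a))<\infty$ suffice for extending $d$ to the HNN extension? [S1, Question 9.3]

In [S2] he proved ultrametric versions of both theorems under the same hypotheses. He also showed that the free product of two Polish groups, without amalgamation, embeds in a Polish group. Doucha showed that a metric on $G\sqcup X$, bi-invariant on $G$ and with $G$ closed, extends to a bi-invariant metric on $G*F(X)$, where $F(X)$ is free (see [Do]).

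Amalgams of Hausdorff groups are known to be Hausdorff when $A$ is trivial [Gr], closed and central [KhM], or open [SZ]. For $k_\omega$-groups this is known for compact $A$ [KaM] and for all closed $A$ [Ni]. Ordman treated certain SIN groups (see the account in [SZ]). Hausdorffness fails in general [Us].

### New results

The first theorem replaces (1) by any metric satisfying the obviously necessary conditions.

**Theorem A.** *Let $G_1,G_2$ be groups intersecting in a common subgroup $A$. Let $d$ be a metric on $X=G_1\cup G_2$ in which $G_1$ and $G_2$ are closed. Then $d$ extends to a bi-invariant metric on $G_1*_AG_2$ if and only if*
$$d(gg',hh')\le d(g,h)+d(g',h'),\qquad d(g^{-1},h^{-1})=d(g,h)\tag{2}$$
*for all $i,j\in\{1,2\}$, $g,g'\in G_i$ and $h,h'\in G_j$.*

The metric (1) satisfies these hypotheses. Other choices give sharp amalgamation results for metrics that only approximately agree.

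**Corollary A′.** *Let $d_i$ be a bi-invariant metric on $G_i$, let $\iota_i:E\to G_i$ be homomorphisms $(i=1,2)$, and let $\varepsilon>0$. There is a bi-invariant metric $d$ on $G_1*G_2$ extending $d_1,d_2$ with $d(\iota_1a,\iota_2a)\le\varepsilon$ for all $a\in E$ if and only if $|d_1(\iota_1a,1)-d_2(\iota_2a,1)|\le\varepsilon$ for all $a\in E$.*

The second theorem answers Question 9.3 positively, with the optimal constant and any number of stable letters.

**Theorem B.** *Let $d$ be a bi-invariant metric on $G$. For $\lambda\in\Lambda$ let $\varphi_\lambda:A_\lambda\to B_\lambda$ be an isometric isomorphism between closed subgroups, and let $K_\lambda>0$. Then $d$ extends to a bi-invariant metric on*
$$H=\langle G,\ t_\lambda\mid t_\lambda at_\lambda^{-1}=\varphi_\lambda(a)\ \ (\lambda\in\Lambda,\ a\in A_\lambda)\rangle$$
*with $d(t_\lambda,1)=K_\lambda$ for all $\lambda$ if and only if $d(a,\varphi_\lambda(a))\le2K_\lambda$ for all $\lambda$ and all $a\in A_\lambda$.*

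The third theorem assumes neither agreement nor bi-invariance of metrics. A subset $S$ of a topological group is *thin* if $\bigcap_{s\in S\cup S^{-1}}sUs^{-1}$ is a neighbourhood of $1$ whenever $U$ is. Compact sets, central sets and all subsets of SIN groups are thin. So are finite unions and finite products of thin sets.

Call a group *densely $\sigma$-thin* if some countable union of thin sets is dense in it. All separable groups and all SIN groups have this property.

**Theorem C.** *Let $H$ be the fundamental group of a countable connected graph of groups whose vertex groups are Hausdorff and densely $\sigma$-thin. Suppose the edge maps are topological embeddings with closed thin images. Then $H$ has a Hausdorff group topology in which every vertex group is closed and carries its given topology.*

*If all vertex groups are metrizable and SIN, this topology can be chosen metrizable. If they are all separable and metrizable, it can be chosen separable and metrizable.*

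Taking graphs with one edge, and passing to the two-sided completion in (2), gives the following.

**Corollary C′.**

1. *For metrizable SIN groups $G_1,G_2$ and any common closed subgroup $A$, the group $G_1*_AG_2$ has a metrizable group topology in which $G_1,G_2$ are closed topological subgroups.*
2. *For Polish groups $G_1,G_2$ and a common closed subgroup $A$ that is thin in both (for example, compact), $G_1*_AG_2$ is a subgroup of a Polish group in which $G_1,G_2$ are closed topological subgroups.*
3. *The corresponding statements hold for HNN extensions along any topological isomorphism between closed thin subgroups.*

Theorem C does not cover the cases of [Gr, KhM] that are not densely $\sigma$-thin, or the non-thin cases of [SZ, Ni]. The last theorem shows that its conclusion cannot be upgraded to SIN, and that thinness cannot be omitted even on one side.

**Theorem D.**

1. *There are compact metrizable groups $G_1,G_2$ with a common open subgroup $A$ of index $2$ such that no Hausdorff SIN topology on $G_1*_AG_2$ induces the topology of $A$, and no compatible bi-invariant metrics on $G_1,G_2$ agree on $A$. Thus Question 7.1 has a negative answer.*
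2. *There are Polish groups $G_1,G_2$ with a common discrete subgroup $A\cong\mathbb Z$, thin in $G_1$, such that no injective continuous homomorphisms from $G_1,G_2$ into a Hausdorff group agree on $A$.*

The proofs use cancellation in the Bass–Serre tree, in the spirit of Nielsen's method (compare [We]). Defining a norm as an infimum over factorizations goes back to Graev and is also the approach of [S1]. Letting the cost of a conjugate depend on the conjugator, as in Sections 5 and 6, is related to the scales of Ding and Gao [DG]. We use standard Bass–Serre theory [Se].

## 2. Factorizations and trees

A *pseudonorm* on a group is a function $N\ge0$ with $N(1)=0$, $N(x^{-1})=N(x)$ and $N(xy)\le N(x)+N(y)$. It is a *norm* if it vanishes only at $1$. Bi-invariant metrics correspond to conjugation-invariant norms by $d(x,y)=N(xy^{-1})$.

Let $H$ act without inversions on a tree $T$ with base vertex $o$. Write $H_v,H_e$ for stabilizers, $[u,v]$ for geodesics, and $\operatorname{dist}$ for distance in the geometric realization. Given a product $g=x_1\cdots x_n$, we always put
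$$y_k=x_1\cdots x_k,\qquad o_k=y_ko\qquad(0\le k\le n).$$

To **move $x_j$ to position $l$** is to insert $hx_jh^{-1}$ between $x_l$ and $x_{l+1}$ and delete $x_j$, where
$$h=y_l^{-1}y_j\ \text{ if } l\ge j,\qquad h=y_l^{-1}y_{j-1}\ \text{ if } l<j.\tag{3}$$
This changes neither the product nor the other terms.

Put $\ell(x)=\operatorname{dist}(o,xo)$. Let $\operatorname{tl}(x)$ be the translation length of $x$. Let $C(x)$ be its fixed subtree if $x$ is elliptic, and its axis if $x$ is hyperbolic. Then
$$\ell(x)=2\operatorname{dist}(o,C(x))+\operatorname{tl}(x).$$
The midpoint of $[o,xo]$ lies in $C(x)$. For hyperbolic $x$, the middle $\operatorname{tl}(x)$ edges of $[o,xo]$ run along the axis in the direction of translation.

In Sections 3 and 4 we specify a generating family of *factors*, each with a *cost*. The family and the costs are invariant under conjugation and inversion. The cost of a factorization is the sum of the costs of its factors, and $N(g)$ is the infimum of the costs of factorizations of $g$. Thus $N$ is a conjugation-invariant pseudonorm.

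Call a factorization *minimal* if, among factorizations of the same element of no greater cost, it minimizes the pair $(n,\sum_k\ell(x_k))$ lexicographically. Clearly $N$ can be computed from minimal factorizations. We call $[o_{k-1},o_k]$ *segment $k$*. Its length is $\ell(x_k)$.

**Lemma 1.** *In a minimal factorization put $C_j=y_{j-1}C(x_j)=y_jC(x_j)$. Then for all $j$ and $l$,*
$$\operatorname{dist}(o_l,C_j)\ge\tfrac12\big(\ell(x_j)-\operatorname{tl}(x_j)\big).$$

*Proof.* Moving $x_j$ to position $l$ replaces it by a conjugate $x'$ with $C(x')=y_l^{-1}C_j$. Minimality gives $\ell(x')\ge\ell(x_j)$. ∎

## 3. Proof of Theorem A

Every bi-invariant metric satisfies (2). Conversely, assume (2). Then $d$ is bi-invariant on each $G_i$, and
$$d(agb,ahb)=d(g,h)\qquad(a,b\in A,\ g,h\in X).\tag{4}$$

Let $T$ be the Bass–Serre tree of $H=G_1*_AG_2$. Let $f=\{p_1,p_2\}$ be the edge with $H_{p_i}=G_i$ and $H_f=A$, and put $o=p_1$. All lengths $\ell(x)$ are even.

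For elliptic $x$ put $|x|=d(w^{-1}xw,1)$, where $w^{-1}xw\in X$. This is independent of $w$, because the fixed set of $x$ is connected and the two ends of a fixed edge give the same value.

The factors are the expressions $w\alpha\beta^{-1}w^{-1}$ with $w\in H$ and $\alpha,\beta\in X$, of cost $d(\alpha,\beta)$. If $\alpha,\beta$ lie in one $G_i$, the factor $x$ is elliptic and costs $|x|$. Otherwise it has translation length $2$. By definition $N(\alpha\beta^{-1})\le d(\alpha,\beta)$. We must prove equality, and that $N$ is a norm.

**Normal presentations.** Every factor $x$ with $\ell(x)>0$ can be written, at the same cost, as
$$x=w\alpha\beta^{-1}w^{-1},\qquad \alpha\in G_i\setminus A,\quad\beta\in G_{3-i},$$
so that $[o,xo]$ has midpoint $wp_i$, enters it through $wf$, and leaves it through $w\alpha f$.

For elliptic $x$, choose $w$ so that $wf$ is the entering edge, and take $\alpha=w^{-1}xw$ and $\beta=1$. For hyperbolic $x$, in any presentation $wf$ and $w\alpha f$ are consecutive edges of the axis, in the direction of translation. The invertible substitution $(w,\alpha,\beta)\mapsto(w\alpha,\beta^{-1},\alpha^{-1})$ preserves $x$ and its cost, and shifts this pair by one edge. So the pair can be shifted to the middle of $[o,xo]$.

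**Claim.** *In a minimal factorization let $x_j$ have maximal length $\ell(x_j)=2R>0$. Then the midpoint $\mu$ of segment $j$ lies on no other segment.*

*Proof.* Let $e$ be either middle edge of segment $j$. If $x_j$ is elliptic, then $\mu\in C_j$. If it is hyperbolic, then $e\subset C_j$. In both cases Lemma 1 gives
$$\operatorname{dist}(o_l,\text{midpoint of }e)\ge R-\tfrac12\quad\text{for all }l.\tag{5}$$

Suppose $\mu$ lies on segment $k\ne j$, with $|k-j|$ least. If $k>j$, then $o_j$ and $o_{k-1}$ lie in one component of $T\setminus\{\mu\}$. So segment $k$ enters $\mu$ through the edge $e$ by which segment $j$ leaves it. Similarly, if $k<j$, segment $k$ leaves $\mu$ through the edge $e$ by which segment $j$ enters it.

By (5), $\ell(x_k)\ge2R-1$. Hence $\ell(x_k)=2R$, and (5) shows that $e$ is a middle edge of segment $k$. The midpoints of segments $j$ and $k$ are thus both endpoints of $e$. Each is at distance $R$ from a vertex of the orbit $Ho$, so they coincide by parity.

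Exchanging names if necessary, assume $j<k$. Take normal presentations $x_j=w\alpha\beta^{-1}w^{-1}$ and $x_k=w'\alpha'\beta'^{-1}w'^{-1}$. They have the same index $i$, and $y_{j-1}w\alpha f=e=y_{k-1}w'f$. So $y_{k-1}w'=y_{j-1}w\alpha a$ for some $a\in A$. The intervening block is therefore
$$M=x_{j+1}\cdots x_{k-1}=y_j^{-1}y_{k-1}=w\beta aw'^{-1},$$
and
$$x_jMx_k=\Big(w(\alpha a\alpha')(\beta a\beta')^{-1}w^{-1}\Big)M.$$
By (2), the bracket is a factor of cost at most $d(\alpha,\beta)+d(\alpha',\beta')$. We have reduced the number of factors, contradicting minimality. ∎

Take a minimal factorization of $g$, of cost $c$. If all its factors have length $0$, they lie in $G_1$, so $g\in G_1$ and $c\ge|g|$. Otherwise let $x_j$ have maximal length. By the Claim, $o_0,\dots,o_{j-1}$ lie in one component of $T\setminus\{\mu\}$ and $o_j,\dots,o_n$ lie in another. Hence:

$(\ast)$ *The two middle edges of segment $j$ are consecutive edges of $[o,go]$, in the same order.*

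**Elements of $G_i$.** For $g\in G_1$, $(\ast)$ is impossible, so $N(g)=|g|$. The same holds on $G_2$ by symmetry.

**Positivity.** Let $g\notin G_1$, and present $x_j$ normally. By $(\ast)$, the double coset $A\alpha A$ is determined by a pair of consecutive edges of $[o,go]$. So it lies in a finite list depending only on $g$. Now $c\ge d(\alpha,G_{3-i})$. This number is positive since $G_{3-i}$ is closed, and by (4) it depends only on $A\alpha A$. Thus $N(g)>0$.

**Distances across the factors.** Let $g=g_1g_2^{-1}$ with $g_i\in G_i\setminus A$. Then $[o,go]$ has length $2$, so $(\ast)$ and (5) with $l=0$ give $R=1$. Any other factor of positive length would also have maximal length. By $(\ast)$ its segment would contain $\mu$, contrary to the Claim. Hence $g=ux_ju'$ with $u,u'\in G_1$, and
$$c\ge|u|+|u'|+d(\alpha,\beta),$$
where the normal presentation of $x_j$ has $w,\beta\in G_1$ and $\alpha\in G_2\setminus A$.

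Put $a=g_1^{-1}uw$ and $b=\beta^{-1}w^{-1}u'$. These lie in $G_1$, and $a\alpha b=g_2^{-1}\in G_2$. The normal form theorem for amalgams forces $a,b\in A$. Also $a\beta b=g_1^{-1}uu'$. By (2) and (4),
$$d(g_1,g_2)=d(g_1^{-1},g_2^{-1})\le d(g_1^{-1},g_1^{-1}uu')+d(a\beta b,a\alpha b)\le c.$$
Thus $N(g_1g_2^{-1})=d(g_1,g_2)$, and Theorem A is proved. ∎

*Proof of Corollary A′.* Necessity is the triangle inequality. For sufficiency, give $G_1\times G_2$ the sum metric $\rho$ and put $\Delta=\{(\iota_1a,\iota_2a):a\in E\}$. By bi-invariance, $\rho(\cdot,\Delta)\le\rho(\cdot,1)$ are pseudonorms. Hence so is
$$P(g)=\min\{\rho(g,1),\ \varepsilon+\rho(g,\Delta)\}.$$
The hypothesis gives $P(g_1,1)=d_1(g_1,1)$ and $P(1,g_2)=d_2(g_2,1)$.

Join $G_1$ and $G_2$ at $1$, and extend $d_1,d_2$ by $d(g_1,g_2)=P(g_1,g_2)$. The triangle inequality and (2) hold because $P$ is a pseudonorm. Moreover $d(g_i,G_{3-i})\ge\min\{d_i(g_i,1),\varepsilon\}$, so $d$ is a metric in which both factors are closed. Finally $d(\iota_1a,\iota_2a)\le\varepsilon$. Apply Theorem A with $A=\{1\}$. ∎

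## 4. Proof of Theorem B

Necessity follows from $d(a,tat^{-1})\le2d(t,1)$.

For sufficiency let $T$ be the Bass–Serre tree, with $H_o=G$. Its edges carry $H$-invariant labels and orientations: the edges labelled $\lambda$ run from $ho$ to $ht_\lambda o$. For elliptic $x$ put $|x|=d(w^{-1}xw,1)$, where $w^{-1}xw\in G$. As before this is well defined, because the $\varphi_\lambda$ are isometric.

The factors are the elliptic elements $x$, of cost $|x|$, and the conjugates of $t_\lambda^{\pm1}$, of cost $K_\lambda$. The latter have translation length $1$.

**Claim.** *In a minimal factorization let $x_j$ have maximal length $L>0$. Then the midpoint $\mu$ of segment $j$ lies on no other segment.*

*Proof.* The point $\mu$ is a vertex of $C_j$ if $x_j$ is elliptic, and the midpoint of an edge of $C_j$ otherwise. In both cases Lemma 1 gives $\operatorname{dist}(o_l,\mu)\ge L/2$ for all $l$. So every segment containing $\mu$ has length $L$ and midpoint $\mu$.

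Suppose there are at least two such segments. Rename two successive ones $j<k$, and put $M=x_{j+1}\cdots x_{k-1}$.

If $\mu$ is a vertex, then $x_j$ and $x_k$ are elliptic, and both $x_j$ and $Mx_kM^{-1}$ fix $y_j^{-1}\mu$. Their product is a single factor of cost at most $|x_j|+|x_k|$. Since $x_jMx_k=(x_j\cdot Mx_kM^{-1})M$, this contradicts minimality.

Otherwise both factors are hyperbolic, and the two segments cross the edge containing $\mu$ in opposite directions. Labels and orientations are invariant, so
$$x_j=wtw^{-1},\qquad x_k=w't^{-1}w'^{-1}$$
for some $\lambda$ and some $t\in\{t_\lambda,t_\lambda^{-1}\}$. Put $z=y_{j-1}w$ and $z'=y_{k-1}w'$. After multiplying $w,w'$ on the right by powers of $t$, the two crossings go from $zo$ to $zto$ and from $z'o$ to $z't^{-1}o$. Hence $z'o=zto$ and $z't^{-1}o=zo$. This says that
$$a=(zt)^{-1}z'\in G,\qquad b=tat^{-1}\in G.$$
By Britton's lemma, $b=\varphi_\lambda(a)$ or $a=\varphi_\lambda(b)$. So $|ba^{-1}|\le2K_\lambda$. Finally $M=y_j^{-1}y_{k-1}=waw'^{-1}$, and
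$$x_jMx_k=wbw'^{-1}=(wba^{-1}w^{-1})M.$$
Again two factors have been replaced by one at no greater cost, a contradiction. ∎

Take a minimal factorization of $g$, of cost $c$. If all lengths are $0$, then $g\in G$ and $c\ge|g|$. Otherwise the Claim shows that $\mu$ separates $o$ from $go$, and there are two cases.

- If $\mu$ is the midpoint of an edge of $[o,go]$, labelled $\lambda$, then $c\ge K_\lambda$.
- If $\mu$ is the vertex between consecutive edges $e,e'$ of $[o,go]$, then $y_{j-1}x_jy_{j-1}^{-1}$ lies in $Z=\{z\in H_\mu:ze=e'\}$. This is a nontrivial coset of the closed subgroup $H_e$ of $H_\mu$. So $c\ge\inf_{z\in Z}|z|>0$.

For $g\in G$ neither case occurs, so $N$ extends the given norm. For $g\notin G$ we obtain finitely many positive bounds depending only on $g$, so $N(g)>0$. For $g=t_\lambda$ only the first case occurs, so $N(t_\lambda)=K_\lambda$. ∎

## 5. An extension lemma without conjugation invariance

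Let $H$ act on $T$ as in Section 2. For $v\ne o$ let $v^-$ be the neighbour of $v$ towards $o$, and put $e_v=\{v^-,v\}$.

Let $T'$ be a subtree containing $o$. Suppose each vertex $v$ of $T'$ has a positive integer *rank* $r(v)$, with $r(v^-)<r(v)$, and a pseudonorm $N_v$ on $H_v$. Assume the following for all $v\in T'\setminus\{o\}$.

**(a)** $N_{v^-}(x)\le N_v(x)$ for $x\in H_{e_v}$.

**(b)** If $h\in H$ and $he_v$ is an edge of $T'$ whose endpoints have rank at most $r(v)$, then $N_{hv}(hxh^{-1})\le N_v(x)$ for $x\in H_v$.

With $\inf\emptyset=\infty$, put
$$N(g)=\inf\Big\{\sum_k N_{v_k}(x_k):\ g=x_1\cdots x_n,\ v_k\in T',\ x_k\in H_{v_k}\Big\}.$$

A *turn* of a geodesic is a triple $(e,m,e')$ consisting of two consecutive edges and their common vertex. Let $\theta(e,m,e')$ be the infimum of $N_v(x)$ over all $v\in T'\setminus\{o\}$ and $x\in H_v$ such that $(e_v,v,xe_v)$ lies in the $H$-orbit of $(e,m,e')$.

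**Lemma 2.** *We have $N=N_o$ on $H_o$. For $g\notin H_o$, $N(g)$ is at least the infimum of $\theta$ over the turns of $[o,go]$.*

*Proof.* Suppose $g$ has a factorization of cost $c$. Among its factorizations of cost at most $c$, choose one minimizing $\sum_k r(v_k)$. If all $v_k=o$, then $g\in H_o$ and $c\ge N_o(g)$.

Otherwise choose $v=v_j$ of maximal rank, so that $v\ne o$. Put
$$m=y_{j-1}v=y_jv,\qquad e=y_{j-1}e_v,\qquad e'=y_je_v.$$
If $x_j$ fixed $e_v$, then by (a) we could replace $v$ by $v^-$. So $e\ne e'$.

The set $P_k=y_{k-1}[o,v_k]\cup y_k[o,v_k]$ is a subtree containing $o_{k-1}$ and $o_k$. We claim that $m\notin P_k$ for $k\ne j$.

Suppose otherwise, with $|k-j|$ least. If $k>j$, then $o_{k-1}$ and $o_j$ lie in one component of $T\setminus\{m\}$, so $P_k$ contains $e'$. If $k<j$, then similarly $P_k$ contains $e$. The edge in question lies in $y_l[o,v_k]$ for some $l\in\{k-1,k\}$.

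Move $x_j$ to position $l$. The element $h$ in (3) carries $e_v$ to an edge of $[o,v_k]$. By (b), assigning the vertex $hv$ to the new factor $hx_jh^{-1}$ does not increase the cost. If $hv\ne v_k$, then $r(hv)<r(v_k)\le r(v)$. If $hv=v_k$, the new factor can be merged with its neighbour $x_k$. In both cases the total rank decreases, a contradiction. This proves the claim.

It follows that $o_0,\dots,o_{j-1}$ lie on the $e$-side of $m$, and $o_j,\dots,o_n$ lie on the $e'$-side. So $go\ne o$, the triple $(e,m,e')$ is a turn of $[o,go]$, and $c\ge N_v(x_j)\ge\theta(e,m,e')$. ∎

## 6. Proof of Theorem C

We use three facts about a topological group $G$.

**(P1)** For every neighbourhood $U$ of $1$ there is a continuous pseudonorm $P\le1$ with $P=1$ outside $U$. This is the standard Birkhoff–Kakutani–Markov lemma [AT, §3.3].

**(P2)** If $P$ is a bounded continuous pseudonorm and $S$ is thin, then $z\mapsto\sup_{s\in S}P(szs^{-1})$ is a bounded continuous pseudonorm. This is immediate from the definition of thinness.

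**(P3)** A bounded continuous pseudonorm $Q$ on a subgroup $A$ is dominated on $A$ by a bounded continuous pseudonorm on $G$.

To prove (P3), assume $Q\le1$. For $k\ge1$ choose a neighbourhood $U_k$ of $1$ with $Q<2^{-k}$ on $U_k\cap A$, and take $P_k$ for $U_k$ as in (P1). Then $\sum_{k\ge1}2^{1-k}P_k$ works.

Let $T$ be the Bass–Serre tree. Transport the given topologies to all vertex stabilizers by conjugation. Each edge stabilizer is closed and thin in both adjacent vertex stabilizers, and inherits the same topology from both.

Fix a set $V$ of representatives of the vertex orbits, and fix $o\in V$. A *flag* is a pair $(v,e)$ with $v$ an endpoint of $e$. Choose representatives $(p_i,f_i)$ of the flag orbits, indexed by a set of positive integers, with $p_i\in V$. Put $A_i=H_{f_i}$. A flag in the $i$th orbit has *type* $i$, and $\bar\imath$ denotes the type of the other flag on the same edge.

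For $p\in V$ choose thin sets $1\in S_{p,1}\subset S_{p,2}\subset\cdots$ with dense union in $H_p$. Finally, fix arbitrary bounded continuous pseudonorms $N_o$ on $H_o$ and $\nu_i$ on $H_{p_i}$.

### Step 1. The subtree and the ranks

We construct $T'$ outwards from $o$, together with ranks and elements $w_v\in H$ such that $w_v^{-1}v\in V$. Start with $r(o)=1$ and $w_o=1$.

Suppose $u=w_up\in T'$, with $p\in V$, and $v^-=u$. Let $i$ be the type of $(u,e_v)$. Include $v$ in $T'$ if $e_v=w_usf_i$ for some $k$ and some $s\in S_{p,k}$. In that case take the least such $k$, and put
$$i(v)=\bar\imath,\qquad r(v)=r(u)+\max\{i,\bar\imath,k\}.$$
Choose $w_v$ carrying $(p_{i(v)},f_{i(v)})$ to $(v,e_v)$. The construction ensures:

$(\dagger)$ *If $(u,e)$ is a flag of $T'$ of type $i$, and both endpoints of $e$ have rank at most $n$, then $e=w_usf_i$ for some $s\in S_{p_i,n}$. If $e=e_u$, one can take $s=1$.*

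### Step 2. The pseudonorms

For $n\ge2$ and $i\le n$ we define bounded continuous pseudonorms $N_{i,n}$ on $H_{p_i}$, by induction on $n$. Let $M_{p,n}$ be the maximum of the finitely many $N_{i,k}$ with $p_i=p$ and $k\le n$, together with $N_o$ if $p=o$. An empty maximum is $0$.

Choose $c_i\in H$ carrying the flag on $f_i$ opposite to $(p_i,f_i)$ to $(p_{\bar\imath},f_{\bar\imath})$. Conjugation by $c_i$ is a topological isomorphism $A_i\to A_{\bar\imath}$. By (P2) and (P3), there is a bounded continuous pseudonorm $L\ge\nu_i$ on $H_{p_i}$ with
$$L(z)\ge M_{p_i,n-1}(szs^{-1})\qquad(z\in H_{p_i},\ s\in S_{p_i,n}),\tag{6}$$
$$L(z)\ge M_{p_{\bar\imath},n-1}(sc_izc_i^{-1}s^{-1})\qquad(z\in A_i,\ s\in S_{p_{\bar\imath},n}A_{\bar\imath}).\tag{7}$$
Put $N_{i,n}(z)=\sup_{a\in A_i}L(aza^{-1})$. This is continuous by (P2), dominates $L$, and is invariant under conjugation by $A_i$.

For $v\in T'\setminus\{o\}$ define
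$$N_v(w_vzw_v^{-1})=N_{i(v),r(v)}(z).$$
For every $u=w_up\in T'$ we then have $N_u(w_uzw_u^{-1})\le M_{p,r(u)}(z)$.

We check the hypotheses of Lemma 2. Write $i=i(v)$, $n=r(v)$ and $x=w_vzw_v^{-1}$.

*Condition (a).* Let $u=v^-$ and $z\in A_i$. The element $w_vc_i^{-1}$ carries $(p_{\bar\imath},f_{\bar\imath})$ to $(u,e_v)$. By $(\dagger)$, $w_v=w_usc_i$ with $s\in S_{p_{\bar\imath},n}A_{\bar\imath}$. Since $r(u)\le n-1$, (7) gives $N_u(x)\le N_v(x)$.

*Condition (b).* Let $u=hv$. By $(\dagger)$, $hw_v=w_usa$ with $s\in S_{p_i,n}$ and $a\in A_i$. If $r(u)<n$, then (6) gives
$$N_u(hxh^{-1})\le L(aza^{-1})\le N_v(x).$$
If $r(u)=n$, then $he_v=e_u$, because ranks increase away from $o$. So $i(u)=i$ and we can take $s=1$. Then $N_u(hxh^{-1})=N_{i,n}(aza^{-1})=N_v(x)$.

Let $N$ be given by Lemma 2, truncated at a constant larger than $\sup N_o$. It is a bounded pseudonorm on $H$ extending $N_o$.

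### Step 3. $N$ is continuous on every vertex stabilizer

We first show that for every vertex $v$ of $T$ and every $\varepsilon>0$ there is $g\in H$ with $N(g)<\varepsilon$ and $gv\in T'$. Use induction on $\operatorname{dist}(o,v)$, the case $v=o$ being trivial.

Choose $g_1$ with $N(g_1)<\varepsilon/2$ and $u=g_1v^-\in T'$. Write $u=w_up$ and $g_1e_v=w_uzf_i$, with $p_i=p$ and $z\in H_p$. By density there is $s\in\bigcup_kS_{p,k}$ such that $g_2=w_usz^{-1}w_u^{-1}$ has $N_u(g_2)<\varepsilon/2$. The edge $g_2g_1e_v=w_usf_i$ lies in $T'$, so $g=g_2g_1$ works.

Now $N(x)\le2\varepsilon+N_{gv}(gxg^{-1})$ for $x\in H_v$. Since $\varepsilon$ is arbitrary, $N(x)\to0$ as $x\to1$ in $H_v$.

### Step 4. A lower bound outside $H_o$

Consider a turn $(e,m,e')$, and write $(m,e)=w(p_i,f_i)$. The set
$$Z=\{z\in H_{p_i}:wzf_i=e'\}$$
is empty or a nontrivial coset of $A_i$. In particular it is closed and omits $1$. It does not depend on the choice of pseudonorms.

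Suppose $y(e_v,v,xe_v)=(e,m,e')$, with $x=w_vzw_v^{-1}$. Then $i(v)=i$, $yw_v=wa$ for some $a\in A_i$, and $aza^{-1}\in Z$. Since $N_v(x)\ge\nu_i(aza^{-1})$, we get
$$\theta(e,m,e')\ge\inf_Z\nu_i.$$

Given $g\notin H_o$, use (P1) to choose the $\nu_i$ so that this bound is positive for each of the finitely many turns of $[o,go]$. Lemma 2 then gives
$$\inf_{h\in H_o}N(gh)>0.\tag{8}$$
If the vertex groups are metrizable and the $\nu_i$ are compatible norms, then (8) holds for all $g\notin H_o$ with the same $N$.

### Step 5. The Hausdorff topology

Consider all bounded pseudonorms on $H$ that are continuous on every vertex stabilizer. This family is closed under sums and conjugation, so it defines a group topology $\tau$.

By Step 3 it contains each $N$ constructed above. Since $N_o$ was arbitrary, (P1) shows that $\tau$ induces the given topology on $H_o$. By (8), $H_o$ is closed. This holds for every $o\in V$. Since $H_o$ is closed and Hausdorff, $\{1\}$ is closed, so $\tau$ is Hausdorff.

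### Step 6. Metrizability

Assume the vertex groups are metrizable. For each $o\in V$ construct one pseudonorm $N$ as above, taking $N_o$ and all $\nu_i$ to be compatible bounded norms. Let $\mathcal N$ be the resulting countable family. Any group topology coarser than $\tau$ that makes all members of $\mathcal N$ continuous has the properties proved in Step 5. It remains to find one defined by countably many pseudonorms.

*Separable vertex groups.* The group $H$ is generated by countably many vertex groups and countably many further elements. So it has a countable $\tau$-dense subgroup $\Gamma$. The pseudonorms $x\mapsto N(hxh^{-1})$, for $N\in\mathcal N$ and $h\in H$, define a group topology coarser than $\tau$. Since
$$|N(hxh^{-1})-N(\gamma x\gamma^{-1})|\le2N(h\gamma^{-1}),$$
those with $h\in\Gamma$ define the same topology. It is therefore separable and metrizable.

*SIN vertex groups.* Take $S_{p,k}=H_p$ for all $p,k$. Then $T'=T$ and $r(v)=1+D(o,v)$, where $D$ is the $H$-invariant path metric in which an edge with flag types $i,\bar\imath$ has length $\max\{i,\bar\imath\}$. For $N\in\mathcal N$ with base vertex $o$, and integers $k\ge0$, put
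$$N^{[k]}(x)=\sup\{N(hxh^{-1}):D(o,ho)\le k\}.$$
Let $v=w_vp$ and $x\in H_v$. For $h$ as above we have $r(hv)\le k+r(v)$. Hence
$$N^{[k]}(x)\le\sup_{s\in H_p}M_{p,k+r(v)}(sw_v^{-1}xw_vs^{-1}).$$
By (P2), $N^{[k]}$ is continuous on every $H_v$, and so it is $\tau$-continuous. Moreover
$$N\le N^{[k]},\qquad N^{[k]}(gxg^{-1})\le N^{[k+D(o,go)]}(x).$$
So the countably many $N^{[k]}$ define a group topology with the required properties. ∎

## 7. Proof of Theorem D

**(1)** Let $A=(\mathbb Z/2)^{\mathbb Z}$, with coordinate vectors $\delta_n$. Let $\sigma_1,\sigma_2$ be the involutions of $A$ induced by $n\mapsto-n$ and $n\mapsto1-n$. Put $G_i=A\rtimes\langle\sigma_i\rangle$.

The product $\sigma_2\sigma_1$ is a shift. So all the $\delta_n$ are conjugate in $G_1*_AG_2$, while $\delta_n\to1$ in $A$ as $n\to\infty$. This is impossible in a Hausdorff SIN group. Likewise, bi-invariant metrics on $G_1,G_2$ that agree on $A$ make $d(\delta_n,1)$ constant, so they are not compatible.

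This example also corrects [S1, Remark 7.7], which asserts a positive answer to Question 7.1 when $A$ is normal in one factor. The argument there needs the norm on $A$ to be invariant under conjugation by that factor.

**(2)** Give $\mathbb Z^{\mathbb Z}$ the product topology and write it multiplicatively, with coordinate vectors $\delta_n$. Let
$$G_1=(\mathbb Z^{\mathbb Z}\rtimes\langle\sigma\rangle)\times\langle z\rangle,\qquad G_2=\mathrm{SL}_2(\mathbb R).$$
Here $\langle\sigma\rangle$ is discrete and acts by the shift, so that $\sigma^n\delta_0\sigma^{-n}=\delta_n$, and $z$ has order $2$.

The elements $a_1=\delta_0z$ and $a_2=\operatorname{diag}(2,\frac12)$ generate discrete infinite cyclic subgroups. Identify these by $a_1=a_2$. The subgroup $\langle a_1\rangle$ is thin in $G_1$, since it lies in an open abelian subgroup.

Let $\psi_i:G_i\to K$ be continuous homomorphisms into a Hausdorff group, with $\psi_1(a_1)=\psi_2(a_2)$. We show that $\psi_1(z)=1$. Let $Q$ be a bounded continuous pseudonorm on $K$, and define continuous pseudonorms on $G_2$ by
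$$Q_n(g)=Q\big(\psi_1(\sigma^n)\,\psi_2(g)\,\psi_1(\sigma^{-n})\big).$$
Every neighbourhood of $1$ in $G_1$ contains $\langle\delta_n\rangle$ for large $n$. Hence
$$\varepsilon_n:=\sup_{k\in\mathbb Z}Q_n(a_2^{2k})=\sup_{k\in\mathbb Z}Q(\psi_1(\delta_n^{2k}))\longrightarrow0.$$

We now use Mautner's argument. If $u$ is upper or lower unitriangular, then $a_2^{2k}ua_2^{-2k}\to1$ as $k\to-\infty$ or $k\to+\infty$, respectively. So $Q_n(u)\le2\varepsilon_n$. The matrix $a_2$ is a finite product of unitriangular matrices. Therefore
$$Q(\psi_1(\delta_nz))=Q_n(a_2)\longrightarrow0.$$
Since $\delta_nz\to z$, we get $Q(\psi_1(z))=0$. As $Q$ was arbitrary, (P1) gives $\psi_1(z)=1$. ∎
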